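# The ground state of the rotor model: degrees, integrality and exact normalisation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cantini obtained sum rules for the rotor model of Martins and Nienhuis under an assumption on the degree of its inhomogeneous ground state. We prove this assumption for all the boundary conditions he considers. We then prove that the homogeneous ground state is integral and compute the greatest common divisor of its entries in every size. This proves the conjecture of Batchelor, de Gier and Nienhuis for periodic boundary conditions. It also shows that the exponent $\lfloor (n-1)(n+2)/3\rfloor$ in their other two conjectures is wrong for every $n\ge8$. The correct exponent is $\lfloor 3n^2/8\rfloor$.

## 1. Introduction

### 1.1 The model

Let $M_N$ be the span of the non-crossing link patterns on the points $1,\dots,N$, with one unmatched point when $N$ is odd. There are three geometries.

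* **(D)** The disc, with $N$ even: periodic boundary conditions with identified connectivities.
* **(P)** The punctured disc: periodic boundary conditions. An unmatched point is joined to the puncture, and its winding is not recorded.
* **(C)** Closed (reflecting) boundary conditions.

The state space is $M_N\otimes M_N$. Let $e_i$ and $f_i$ be the Temperley–Lieb generators on the first (red) and second (green) factor. Every closed loop has weight 1. The Hamiltonian is
$$H=\sum_i(3-e_i-f_i-e_if_i),$$
summed over $i<N$ in case (C) and over $i\le N$ otherwise.

The operator $-H$ generates a Markov chain. One state can be reached from all others, by applying $e_if_i$ for the odd $i<N$. So $\ker H$ is spanned by a unique vector of coprime non-negative integers. Let $\Sigma(N)$ be the sum of its entries.

Write $A(n)$, $A_V(2n+1)$ and $A_{HT}(N)$ for the numbers of all, vertically symmetric and half-turn symmetric alternating sign matrices. Write $A_V(2n+1;3)$ for the 3-enumeration, and $N_8(2n)$ for the number of cyclically symmetric transpose complement plane partitions.

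### 1.2 Previous results

Batchelor, de Gier and Nienhuis [1] made three conjectures from data in sizes $N\le12$.

1. In case (C), $\Sigma(2n)=3^{2\theta_n}A_V(2n+1)$. For $N=2n-1$, the ground state with smallest entry $A_V(2n-1;3)$ is integral and has sum $3^{(n-1)^2}N_8(2n)$.
2. In case (P), $\Sigma(N)=3^{\lfloor N^2/4\rfloor}A_{HT}(N)$. (They write the odd value in the equal form $3^{3m}A_V(2m+1;3)^2$. Their Table 2 shows that it belongs to $N=2m+1$.)
3. In case (D), $\Sigma(2n)=3^{\theta_n}A(n)$.

They fitted the values $\theta_n=0,1,3,6,9,13$ by $\lfloor (n-1)(n+2)/3\rfloor$, and the conjectures are stated with this exponent in [2].

Cantini [2], following the method of Di Francesco and Zinn-Justin [5], introduced spectral parameters. He *assumed* that the minimal polynomial ground state has twice the degree of the $O(1)$ loop ground state. Under that assumption he computed its sum and its maximally nested entries. His argument does not address the integrality of the other entries or their common divisor, so it does not determine $\Sigma(N)$.

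Pasquier [10] constructed a polynomial solution of the periodic exchange equations for the Birman–Wenzl–Murakami algebra at generic parameters. The rotor $R$-matrix is a specialisation of his, so the degree statement below in case (D) is closely related to his work. I know of no earlier proof of the degree statement in cases (P) and (C), and of no determination of $\Sigma(N)$ in any case.

### 1.3 Results

Put $\xi=e^{i\pi/3}$, $\mathcal O=\mathbb Z[\xi]$ and $\lambda=1+\xi$. Then $\lambda^2=3\xi$, $\mathcal O/\lambda=\mathbb F_3$ and $\xi\equiv-1 \pmod\lambda$. The normalised $R$-matrix of [8, 2] is
$$R_i(x)=r_0+r_0r_2(e_i+f_i)+r_2e_if_i,\qquad r_0(x)=\frac{x-\xi}{1-\xi x},\quad r_2(x)=r_0(\xi/x)=\frac{\xi(1-x)}{x-\xi^2}.$$
Let $s_i$ exchange $z_i$ and $z_{i+1}$, and let $\rho$ rotate patterns by $i\mapsto i+1$. Define
$$\tau_iF=R_i(z_{i+1}/z_i)\,s_iF,\qquad (\sigma F)(z)=\rho F(z_2,\dots,z_N,z_1).$$
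The inhomogeneous ground state is governed by the following equations.

> **(E)** $\tau_iF=F$ for $1\le i<N$. In cases (D) and (P), also $\sigma F=F$. In case (C), $F$ is also invariant under $z_1\mapsto1/z_1$ and under $z_N\mapsto1/z_N$.

Let $\mathrm{sch}_m$ and $\mathrm{sp}_m$ be the characters of $GL_m$ and $Sp_{2m}$ with highest weight $(\lfloor\frac{m-1}2\rfloor,\dots,1,1,0,0)$.

**Theorem A.** The equations (E) have a solution $\Psi_N$ whose entries have coefficients in $\mathcal O$ and no non-constant common factor. Its degrees and its sum $Z_N$ are as follows.

| Case | Entries | Range of exponents of each $z_i$ | $Z_N$ |
|---|---|---|---|
| (D) | polynomials | $0$ to $N-2$ | $\mathrm{sch}_N(z^2)$ |
| (P) | polynomials | $0$ to $2N-2$ | $3^{\lfloor N/2\rfloor}\mathrm{sch}_N(z^2)\,\mathrm{sch}_{N+1}(z^2,0)$ |
| (C) | Laurent polynomials | $\pm2(\lceil N/2\rceil-1)$ | $\mathrm{sp}_N(z^2)$ |

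It is the transfer matrix eigenvector of [2], so Cantini's degree assumption holds. Moreover $\Psi_N(1,\dots,1)$ is an integer vector spanning $\ker H$.

**Theorem B.** Put $\gamma(N)=\sum_{i=0}^{N-1}\lfloor i/8\rfloor$. The greatest common divisor of the entries of $\Psi_N(1,\dots,1)$ is $3^{\gamma(N)/2}$ in case (D), $1$ in case (P), and $3^{\gamma(N)}$ in case (C). Consequently
$$\begin{aligned}
\text{(D)}\quad&\Sigma(2n)=3^{\lfloor3n^2/8\rfloor}A(n),\\
\text{(P)}\quad&\Sigma(N)=3^{\lfloor N^2/4\rfloor}A_{HT}(N),\\
\text{(C)}\quad&\Sigma(2n)=3^{2\lfloor3n^2/8\rfloor}A_V(2n+1),\qquad \Sigma(2n-1)=3^{(n-1)^2-\gamma(2n-1)}N_8(2n).
\end{aligned}$$

Thus Conjecture 2 is true. Conjecture 3 and the even part of Conjecture 1 are true with $\theta_n=\lfloor3n^2/8\rfloor$. This agrees with the fitted exponent for $n\le7$ and exceeds it for every $n\ge8$.

For the odd part of Conjecture 1, Theorem A proves that the ground state with sum $3^{(n-1)^2}N_8(2n)$ is integral. Cantini exhibited an entry of that vector equal to $A_V(2n-1;3)$. We do not prove that this entry is the smallest.

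Sections 2–4 construct $\Psi_N$ by interpolation. Section 5 proves Theorem A and settles all primes except the prime 3 in cases (D) and (C). Section 6 treats that prime.

## 2. Preliminaries

Write $[z]=z$ in cases (D) and (P), and $[z]=z+z^{-1}$ in case (C). Let $\Omega$ be the sum of the entries of a vector. Let $\varphi_i$ insert a small arc at positions $i,i+1$. Maps such as $\rho$ and $\varphi_i$ act on both colours at once.

### 2.1 The $R$-matrix

We use the Yang–Baxter equation $R_i(x)R_{i+1}(xy)R_i(y)=R_{i+1}(y)R_i(xy)R_{i+1}(x)$ from [8]. The following facts are direct from the formula for $R_i$.

**(R1)** $R_i(x)$ acts as $1$ where $e_i=f_i=1$. Elsewhere it acts as $(x^k-\xi^k)/(1-\xi^kx^k)$, with $k=1$ where $e_i=f_i=0$ and $k=2$ where $e_i+f_i=1$. Hence $R_i(x)R_i(1/x)=R_i(1)=1$, $\Omega R_i=\Omega$, and
$$R_i-1=r_2\,\bigl(r_0(e_i+f_i-2)+e_if_i-1\bigr).\tag{1}$$

**(R2)** $(x^2+\xi)R_i(x)$ is a quadratic polynomial over $\mathcal O$. With $B_i=\xi+\xi^{-1}e_i$ acting on $M_N$, we have $R_i(\infty)=R_i(0)^{-1}=B_i\otimes B_i$.

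**(R3)** $R_{i+1}(\xi/x)\varphi_i=R_i(x)\varphi_{i+1}$.

### 2.2 Characters

Let $q_j(z)=[z]^{j\bmod2}[z^3]^{\lfloor j/2\rfloor}$. This is a monic polynomial in $[z]$ of degree $k_j=j+\lfloor j/2\rfloor$. By Weyl's formula and column operations,
$$S_m(z)=\frac{\det\bigl(q_{j-1}(z_i)\bigr)_{i,j=1}^m}{\prod_{i<j}([z_j]-[z_i])}$$
equals $\mathrm{sch}_m$ when $[z]=z$, and equals $\mathrm{sp}_m$ in case (C). It has degree $\lfloor(m-1)/2\rfloor$ in $[z_m]$, with leading coefficient $S_{m-1}$. It satisfies the known recursion
$$S_m(z_1,\dots,z_{m-2},\xi^2u,\xi^4u)=\prod_{k\le m-2}([z_k]-[u])\;S_{m-2}(z_1,\dots,z_{m-2}).\tag{2}$$
To see this, use the columns $1$, $[z]$ and $([z^3]-[u^3])q_j(z)$, which make the determinant block triangular.

We quote the following evaluations at $z=\mathbf 1=(1,\dots,1)$ from [9, 5, 6, 4]:
$$\begin{gathered}
\mathrm{sch}_{2n}(\mathbf 1)=3^{n(n-1)/2}A(n),\qquad \mathrm{sch}_N(\mathbf 1)\,\mathrm{sch}_{N+1}(\mathbf 1,0)=3^{\lfloor(N-1)^2/4\rfloor}A_{HT}(N),\\
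\mathrm{sp}_{2n}(\mathbf 1)=3^{n(n-1)}A_V(2n+1),\qquad \mathrm{sp}_{2n-1}(\mathbf 1)=3^{(n-1)^2}N_8(2n).
\end{gathered}\tag{3}$$

### 2.3 Prescribed values on hyperplanes

In this subsection $N$ is even unless we are in case (P). Put
$$p(z,w)=[w^2]-[\xi^4z^2]=([w]-[\xi^2z])([w]-[z/\xi]).$$
In case (C) this equals $(w^2+\xi z^2)(1-\xi^{-4}z^{-2}w^{-2})$. Define
$$P_{ij}=\prod_{k\ne i,j}p(z_i,z_k)\ \text{ in cases (D), (C)},\qquad P_{ij}=3\xi z_i^2\prod_{k\ne i,j}p(z_i,z_k)^2\ \text{ in case (P)}.$$

Suppose $\Psi_{N-2}$ has been constructed and satisfies (E). For $i<j$, define a function on the hyperplane $\mathcal H_{ij}=\{z_j=\xi z_i\}$ by
$$\begin{aligned}
V_{ij}&=P_{ij}\,R_{j-1}(z_j/z_{j-1})\cdots R_{i+1}(z_j/z_{i+1})\,\varphi_i\Psi_{N-2}\\
&=P_{ij}\,R_i(z_{i+1}/z_i)\cdots R_{j-2}(z_{j-1}/z_i)\,\varphi_{j-1}\Psi_{N-2}.
\end{aligned}\tag{4}$$
Here $\Psi_{N-2}$ takes the variables other than $z_i,z_j$, in their natural order. The two expressions agree by (R3).

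In case (P) we extend the definition to all $i\ne j$ by $V_{i+1,j+1}=\sigma V_{ij}$, with indices modulo $N$. This is consistent because $\sigma\Psi_{N-2}=\Psi_{N-2}$.

By (R2), the denominators in (4) are factors $z_k^2+\xi z_i^2$ of $P_{ij}$. So $V_{ij}$ is a (Laurent) polynomial over $\mathcal O$. For each $k\neq i,j$, it is still divisible by $1-\xi^4z_i^2z_k^2$ in case (C), and by $p(z_i,z_k)$ in case (P).

We shall construct $\Psi_N$ so that
$$\Psi_N=V_{ij}\quad\text{on }\mathcal H_{ij}.\tag{5}$$
Assume inductively that (5) holds in smaller sizes.

**Lemma 1.**

(a) $\tau_kV_{ij}=V_{s_k(i),s_k(j)}$ unless $\{i,j\}=\{k,k+1\}$.

(b) If $\{i,j\}\ne\{k,l\}$, then $V_{ij}=V_{kl}$ on $\mathcal H_{ij}\cap\mathcal H_{kl}$.

*Proof.* (a) In case (P), first rotate so that $i<j$ and $k<N$. If $s_k$ moves $j$, use the first line of (4) and unitarity. If it moves $i$, use the second line. Otherwise $\tau_k$ passes through the product, by commutation or the Yang–Baxter equation, and fixes $\Psi_{N-2}$.

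(b) By (a) we may move an endpoint past any point whose variable has a generic ratio to its own. There are three cases.

If the pairs are disjoint, move them to $(1,2)$ and $(3,4)$. By (5) in size $N-2$, both sides are multiples of $\varphi_1\varphi_1\Psi_{N-4}$. The multiples agree because $p(z,w)p(z,\xi w)$ is symmetric in $z$ and $w$. Indeed, with $Z=[\xi^4z^2]$ and $W=[\xi^4w^2]$, it equals $Z^2+ZW+W^2$, minus 3 in case (C).

If $i=k$ or $j=l$, move the two remaining endpoints next to each other. Their variables coincide, so the claim follows from (a) and $R(1)=1$.

If $j=k$, then $V_{ij}$ has the factor $p(z_i,\xi^2z_i)=0$ and $V_{jl}$ has the factor $p(z_j,z_j/\xi)=0$. The case $i=l$ is the same. ∎

## 3. Construction in cases (D) and (C)

Put $\Psi_0=1$ and $\Psi_2=\varphi_1\Psi_0$. Let $N\ge4$ be even. Our induction hypothesis includes that $\Psi_{N-2}$ is a polynomial of degree at most $N-4$ in the brackets of its first and last variables.

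**Interpolation.** Work over $\mathbb C(z_2,\dots,z_{N-1})$, and put $X=[z_1]$, $Y=[z_N]$. For $1<j<N$, the vector $V_{1j}$ is a polynomial in $Y$ and $V_{jN}$ is a polynomial in $X$. Both have degree at most $N-2$. By Lemma 1(b) there is a polynomial $G(X,Y)$, of degree at most $N-2$ in each variable, such that
$$G([z_j/\xi],Y)=V_{1j},\qquad G(X,[\xi z_j])=V_{jN}\qquad(1<j<N).$$
We are free to add to $G$ a vector multiple of
$$L(X,Y)=\prod_{1<j<N}(X-[z_j/\xi])(Y-[\xi z_j]).$$

Consider $G([z],[\xi z])-V_{1N}$ as a function of $z=z_1$. By Lemma 1(b) it vanishes at $z=z_j/\xi$ and at $z=z_j$. In case (C), $L([z],[\xi z])$ has two further roots for each $j$, and both terms vanish at them:

* at $z=\xi/z_j$ they have the zero factors $p(z_j/\xi,\xi z)$ and $p(z,z_j)$;
* at $z=\xi^{-2}/z_j$ they have the zero factors $p(z_j,z)$ and $p(z,z_j)$.

So the difference is divisible by $L([z],[\xi z])$, which has simple roots. By (R2) its range of exponents lies within that of $L([z],[\xi z])$. The quotient therefore does not depend on $z$. Adjust $G$ so that the quotient is zero, and set $\Psi_N=G([z_1],[z_N])$.

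Now (5) holds whenever $i=1$ or $j=N$. Lagrange's formula gives the explicit recursion
$$\Psi_N=\sum_{j<N}V_{jN}\prod_{k<N,\ k\ne j}\frac{[z_N]-[\xi z_k]}{[\xi z_j]-[\xi z_k]}.\tag{6}$$
By Lemma 1(a), this is fixed by $\tau_1,\dots,\tau_{N-2}$. The corresponding formula in $[z_1]$ shows that it is fixed by $\tau_2,\dots,\tau_{N-1}$. Lemma 1(a) then gives (5) for all $i<j$.

**Polynomiality.** In (6), the denominators $1-\xi^2z_jz_k$ of case (C) divide $V_{jN}$. The simple poles at $z_j=z_k$ cancel by Lemma 1(b). All these denominators are primitive, so Gauss's lemma shows that the coefficients of $\Psi_N$ lie in $\mathcal O$. Since $R$ is regular at $0$ and $\infty$, the exchange equations carry the degree bound from $z_N$ to every variable.

**Boundary equations.** In case (C) they hold by construction.

In case (D), put $F=\sigma^{-1}\Psi_N-\Psi_N$. It is fixed by $\tau_1,\dots,\tau_{N-2}$. It vanishes on $\mathcal H_{12}$, by (5) and the cyclic invariance of $\Psi_{N-2}$. Hence it vanishes on $\mathcal H_{ij}$ for all $i<j<N$. The degree bound forces
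$$F=c(z_N)\prod_{i<j<N}(z_j-\xi z_i).$$
Set $z_1=\xi z_N$ and $z_{N-1}=z_N/\xi$. The product stays non-zero, whereas $\Psi_N$ and $\sigma^{-1}\Psi_N$ both vanish by (5). So $F=0$.

**Odd size in case (C).** Identify $M_{2n}$ with $M_{2n-1}$ by deleting the last point. Let $\Psi_{2n-1}$ be the coefficient of $[z_{2n}]^{2n-2}$ in $\Psi_{2n}$. Only its invariance under inversion of the last variable needs proof. This follows from
$$\Psi_{2n-1}(\dots,x)=R_{2n-1}(\infty)\lim_{y\to\infty}y^{2-2n}\,\Psi_{2n}(\dots,y,x).$$

## 4. Construction in case (P)

Here we need one more interpolation node, $z_N=0$. The idea of relating consecutive sizes by skein relations comes from [6].

### 4.1 Adding a strand

In this subsection we work with one colour. The *seam* is the radius between the last and first points.

Read $B_i$ as a crossing in which the strand moving from $i+1$ to $i$ is on top. This is Kauffman's bracket [7] with loops and curls of weight 1, so it is invariant under isotopy. For an annular diagram $D$, let $D^+$ be $D$ with a new last strand laid on top along the seam. For example, $\rho^+=\rho B_m$ for the rotation of $m$ points.

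Let $\varnothing$ and $\ell$ be the patterns spanning $M_0$ and $M_1$. Let $\alpha,\beta$ be the patterns in $M_2$, where $\beta$ crosses the seam. Put $\nu=(\xi\alpha+\beta)/\lambda$.

Let $\varphi_0$ insert a small arc across the seam. Define maps $M_{N-2}\to M_N$ by
$$j_\alpha=\varphi_{N-1},\qquad j_\beta=B_{N-2}^{-1}\cdots B_1^{-1}\varphi_0,$$
and extend linearly in the subscript. Thus $j_\beta$ joins $N$ to $N-1$ the long way round, on top of all other strands.

**Lemma 2.** There are linear maps $\iota:M_m\to M_{m+1}$ with $\iota\varnothing=\ell$, $\iota\ell=\nu$ and $\iota D=D^+\iota$. They satisfy $\Omega\iota=\Omega$ and $\iota^2=j_\nu$. Also $B_{N-1}j_v=j_{B_1v}$ for $v\in M_2$.

*Proof.* Every pattern has the form $D\varnothing$ or $D\ell$. The diagram $D$ is unique up to non-contractible loops in the first case, and up to winding in the second. A non-contractible loop gives $D^+\ell=(\xi+\xi^{-1})\ell=\ell$. One winding gives $D^+\nu=\rho B_1\nu=\nu$. So $\iota$ is well defined. It preserves $\Omega$ because $\Omega B_i=\Omega$ and $\Omega\nu=1$.

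By isotopy $j_vD=D^{++}j_v$. So it suffices to check $\iota^2=j_\nu$ on $\varnothing$, where it is clear, and on $\ell$. Let $\ell_i\in M_3$ have the point $i$ unmatched. Then
$$\iota\alpha=\ell_3,\qquad \iota\beta=\rho B_2\ell_3=\xi\ell_1+\xi^{-1}\ell_2,\qquad j_\alpha\ell=\ell_1,\qquad j_\beta\ell=\xi^{-1}\ell_2+\xi\ell_3.$$
Hence $\iota\nu=j_\nu\ell$.

Finally, $e_{N-1}j_\beta$ is $j_\alpha$ together with a loop around the puncture lying on top. This loop slides down to $\varnothing$ or $\ell$, where it acts as 1. So $e_{N-1}j_v=j_{e_1v}$, which gives the last claim. ∎

Let $c_N=3$ for even $N$ and $c_N=1$ for odd $N$. The map $c_N\,\iota^{\otimes2}$ into size $N$ is defined over $\mathcal O$.

### 4.2 Interpolation

Put $\Psi_0=1$, $\Psi_1=\ell\otimes\ell$, and
$$\begin{aligned}
\Psi_2(x,y)={}&(x+y)\bigl((\xi x+\xi^{-1}y)\,\alpha\otimes\alpha+(\xi^{-1}x+\xi y)\,\beta\otimes\beta\bigr)\\
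&+(x^2-xy+y^2)(\alpha\otimes\beta+\beta\otimes\alpha).
\end{aligned}$$
By substitution and (R1), these satisfy (E), (5) and
$$\Psi_N\big|_{z_N=0}=W_N:=c_N\prod_{k<N}z_k^2\;\iota^{\otimes2}\Psi_{N-1}.\tag{7}$$

For $N\ge3$, define $\Psi_N$ as the polynomial in $z_N$ of degree at most $2N-2$ with values $W_N$, $V_{jN}$, $V_{Nj}$ at the nodes $0$, $\xi z_j$, $z_j/\xi$ respectively ($j<N$). It is homogeneous of degree $N(N-1)$. By Lemmas 1(a) and 2 it is fixed by $\tau_1$.

**Polynomiality.** The Lagrange denominators $z_j^2$ and $z_k-\xi^{\pm2}z_j$ divide the corresponding values. The poles at $z_j=z_k$ cancel by Lemma 1(b). The only other denominator is the constant $\xi-\xi^{-1}$ at the non-zero nodes. It is absorbed by the factor 3 in $P_{ij}$, with a factor $\lambda$ to spare. By Gauss's lemma, $\Psi_N$ is a polynomial over $\mathcal O$, and
$$\Psi_N\equiv c_N\prod_{k<N}(z_N^2-z_Nz_k+z_k^2)\;\iota^{\otimes2}\Psi_{N-1}\pmod\lambda.\tag{8}$$
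This congruence also holds for $N=2$.

**Property (5).** Let $i,j<N$. On $\mathcal H_{ij}$, both $\Psi_N$ and $V_{ij}$ have degree at most $2N-2$ in $z_N$, and the nodes remain distinct. They agree at the non-zero nodes by Lemma 1(b).

At $z_N=0$, (R2) turns the diagrams in $V_{ij}$ into the diagrams $D^+$, where $D$ runs over the diagrams for the same pair in size $N-1$. The extra scalar factor is $p(z_i,0)^2=z_i^2z_j^2$. So (7) in size $N-2$ and Lemma 2 give $V_{ij}=W_N$ there. This proves (5).

**Cyclic invariance.** Both $\Psi_N$ and $\sigma^{-1}\Psi_N$ satisfy (5). Comparing total degrees,
$$\Psi_N-\sigma^{-1}\Psi_N=c\prod_{i\ne j}(z_j-\xi z_i)$$
for a constant vector $c$. Put $x=z_{N-1}$ and $y=z_N$. We compare the homogeneous parts of degree 2 in $(x,y)$. Define a linear map $J$ on $M_2\otimes M_2$ by
$$J(v\otimes v')=\prod_{k\le N-2}z_k^4\;(j_v\otimes j_{v'})\Psi_{N-2}.$$

By (5), both quadratic parts equal $J\Psi_2(x,y)$ on the two lines $y=\xi^{\pm1}x$. On $y=0$, applying (7) twice shows that the quadratic part of $\Psi_N$ is $3x^2J(\nu\otimes\nu)=J\Psi_2(x,0)$. On $x=0$, we use $\rho^{-1}\iota\rho=B_{N-1}\iota$ and $\sigma\Psi_{N-1}=\Psi_{N-1}$. They show that the quadratic part of $\sigma^{-1}\Psi_N$ is $3y^2J(B_1\nu\otimes B_1\nu)=J\Psi_2(0,y)$.

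A binary quadratic form is determined by its values on three lines, so both parts equal $J\Psi_2$. The product above has a non-zero quadratic part, hence $c=0$. Since $\sigma\tau_i\sigma^{-1}=\tau_{i+1}$, all of (E) follows.

## 5. Proof of Theorem A, and the primes other than 3

**Sums.** By (2) and induction, $\Omega\Psi_N$ and $Z_N$ agree at every interpolation node, and they obey the same degree bound. So they are equal. The odd case of (C) follows by taking leading coefficients. In particular the degree bounds are attained.

**The homogeneous point.** By (1), $R_i'(1)=\kappa(e_i+f_i+e_if_i-3)$ with $\kappa\neq0$. Differentiating $\tau_i\Psi_N=\Psi_N$ at $\mathbf 1$ gives
$$R_i'(1)\Psi_N=\frac{\partial\Psi_N}{\partial z_{i+1}}-\frac{\partial\Psi_N}{\partial z_i}.$$
Sum over $i$. The right side telescopes, and in case (C) the two remaining derivatives vanish by inversion symmetry. So $H\Psi_N(\mathbf 1)=0$. The sum of this vector is a positive integer, so its entries are rational. They also lie in $\mathcal O$, so they are integers.

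**Identification with the eigenvector of [2].** Any solution of (E) is fixed by the matrix that carries $z_1$ once around the system, or there and back in case (C).

Put $z=(x,1,\dots,1)$ and let $x\to1$. In case (C) this matrix is $1+2\kappa(x-1)H+\cdots$. In the other cases it is $(1+\kappa(x-1)H'+\cdots)\rho^{-1}$, where $H'$ is $H$ without its term $i=N$. So any limit of fixed vectors lies in $\ker H$; in the periodic cases, average the first-order equation over $\rho$. The fixed space is therefore generically one-dimensional.

The normalised transfer matrix $T$ preserves $\Omega$ and, by the intertwining relations in [2], maps solutions of (E) to solutions. Hence $T\Psi_N=\Psi_N$.

For the remaining statements we use a standard divisibility argument.

**Lemma 3.** Let $k\in\{1,2\}$, and let $g(x_1,\dots,x_a)$ be a polynomial (a Laurent polynomial in case (C)) such that
$$g=\frac{x_{i+1}^k-\xi^kx_i^k}{x_i^k-\xi^kx_{i+1}^k}\,s_ig\qquad(1\le i<a).$$
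If $g$ is a polynomial in $[x_1]$, then $g\big/\prod_{i<j}([x_i]^k-[x_j/\xi]^k)$ is a symmetric polynomial in the $[x_i]$. If $g$ is a polynomial in $[x_a]$, the same holds for $g\big/\prod_{i<j}([x_j]^k-[\xi x_i]^k)$.

*Proof.* The quotient is symmetric. In case (C) it is invariant under inverting one variable, hence any variable. These symmetries carry each possible polar divisor to a component of $x_i^k=\xi^kx_j^k$ with $i<j$. There the quotient has no pole. ∎

Let $\pi_0$ be the pattern joining $i$ to $N+1-i$, with all arcs crossing the seam in case (P). Let $Y_N$ be the sum of the entries of $\Psi_N$ whose red pattern is $\pi_0$. By (R1), Lemma 3 with $k=2$, and the degree bounds, there are constants $C_N$ with
$$Y_{2n}=C_{2n}\prod_{i<j\le n}([z_i]^2-[z_j/\xi]^2)\prod_{n<i<j}([z_j]^2-[\xi z_i]^2)\qquad\text{in cases (D), (C)},$$
$$Y_N=C_N\prod_{i<j}(z_j^2-\xi^2z_i^2)\qquad\text{in case (P)}.$$
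In the first formula, (5) on $\mathcal H_{n,n+1}$ gives $C_{2n}=1$. In the second, (5) on $\mathcal H_{N1}$ shows that $C_N/C_{N-2}$ is a unit times $\lambda$. For odd size in case (C), let $Y_{2n-1}$ be the leading coefficient of $Y_{2n}$.

The sum $Z_N$ is symmetric, even in each variable, invariant under inversions in case (C), and non-zero on $\mathcal H_{12}$. So it has no factor in common with $Y_N$, and the entries of $\Psi_N$ have no non-constant common factor. This completes the proof of Theorem A. ∎

The formulas also show that the integer $Y_N(\mathbf 1)$ is a power of 3. **So the gcd in Theorem B is a power of 3.**

**The gcd in case (P).** Applying (8) twice and using Lemma 2,
$$\Psi_N(\mathbf 1)\equiv-(\xi j_\alpha+j_\beta)^{\otimes2}\,\Psi_{N-2}(\mathbf 1)\pmod\lambda.$$
The pattern $\pi_0$ does not occur in the image of $j_\alpha$, or of any $e_i$ with $i<N$. So the $(\pi_0,\pi_0)$ entry only changes sign modulo 3 when $N$ increases by 2. It equals 1 for $N=1$ and 2 for $N=2$. Hence the gcd is 1.

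## 6. The prime 3 in cases (D) and (C)

Put $\varepsilon=1$ in case (D) and $\varepsilon=2$ in case (C). We must show that $\Psi_N(\mathbf 1)$ is divisible by exactly $\lambda^{\varepsilon\gamma(N)}$. We first bound $\Psi_N$ on 3-adic polydiscs around $\mathbf 1$. We then show that the bound is attained at the centre.

### 6.1 Spins and valuations

Send each arc $i<j$ to $|{+-}\rangle+\xi|{-+}\rangle$ in positions $i,j$. Then $e_i$ becomes
$$\bigl(|{+-}\rangle+\xi|{-+}\rangle\bigr)\bigl(\xi^{-1}\langle{+-}|+\langle{-+}|\bigr).$$
The coefficients at Dyck words form a unitriangular matrix. So the spin entries and the link entries of a vector generate the same $\mathcal O$-module.

Combine the red and green spins into four letters
$$1=(+,+),\qquad2=(+,-),\qquad3=(-,+),\qquad4=(-,-),$$
which span a space $E$. For $N=2n-1$ we use only the words whose deleted last letter is 4. These include all pairs of Dyck words. A word occurring in $\Psi_N$ contains the letters $1,2,3,4$ with multiplicities
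$$(m_1,m_2,m_3,m_4)=(a,b,b,a)\ \text{ if }N=2n,\qquad(a,b,b,a-1)\ \text{ if }N=2n-1,\tag{9}$$
where $a+b=n$.

Write $z_i=1+t_i$ and fix $0<\eta<1$. Define the Gauss valuation
$$v\Bigl(\sum_\mu c_\mu t^\mu\Bigr)=\min_\mu\bigl(\operatorname{ord}_\lambda c_\mu+\eta|\mu|\bigr).$$
Extend it to rational functions, and to vectors by taking the minimum. In Sections 6.1–6.3, *integral* means $v\ge0$, *unit* means $v=0$, and *reduction* is modulo elements with $v>0$.

For $i\ne j$, both $1+\xi$ and $(1-\xi^2)/(z_i-z_j)$ have positive valuation. So $R_k(z_i/z_j)$ is integral and reduces to $(1+e_k)(1+f_k)$. Modulo $\lambda$, **this is the transposition of the letters in positions $k$ and $k+1$**.

Put $d_m=\deg\mathrm{sch}_m=\sum_{0\le i<m}\lfloor i/2\rfloor$. This is convex in $m$. Hence
$$d_{m_1}+d_{m_2}+d_{m_3}+d_{m_4}\ge\gamma(N)\qquad\text{when }m_1+\dots+m_4=N,\tag{10}$$
with equality if the $m_c$ differ by at most 1.

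**Lemma 4.** Let $K(x;y)=S_{m+m'}(x_1,\dots,x_m,-y_1,\dots,-y_{m'})$, with $x_i=1+t_i$ and $y_i=1+t'_i$. Then
$$K=\pm\,\mathrm{sch}_m(t^\varepsilon)\,\mathrm{sch}_{m'}(t'^\varepsilon)+\text{terms of larger valuation}.$$
In particular $v(K)=\varepsilon\eta(d_m+d_{m'})$.

*Proof.* Put $X=[z]$, $U=[z^3]$ and $T=X-\varepsilon$. At $z=1+t$, the leading term of $T$ is $t^\varepsilon$. We have $U-\varepsilon=T^3+3T^2+3T$ in case (D), and $U-\varepsilon=T^3+6T^2+9T$ in case (C). Since $\eta<1$, the term $T^3$ has the strictly smallest valuation. Hence
$$q_i^\pm=(X\mp\varepsilon)^{i\bmod2}(U\mp\varepsilon)^{\lfloor i/2\rfloor}$$
has leading term $t^{\varepsilon k_i}$, up to sign, at $z=\pm(1+t)$.

In the numerator of $K$, expand each $q_j$ in the $q_i^+$ in the first $m$ rows, and in the $q_i^-$ in the other rows. Apply the Cauchy–Binet formula. The smallest possible valuation comes only from the term using $q_0^+,\dots,q_{m-1}^+$ and $q_0^-,\dots,q_{m'-1}^-$. The factors $[x_i]+[y_j]$ of the denominator reduce to $\pm1$. So it suffices to show that the integer coefficient of this term is prime to 3.

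Put $M=m+m'$. Over $\mathbb F_3$, a combination of $q_0,\dots,q_{M-1}$ has the form $F(U)+XG(U)$, with $\deg F<\lceil M/2\rceil$ and $\deg G<\lfloor M/2\rfloor$. Suppose its $M$ selected coefficients vanish. Then $F$ and $G$ are divisible by $(U-\varepsilon)^{\lfloor m/2\rfloor}(U+\varepsilon)^{\lfloor m'/2\rfloor}$, with constant quotients $F_0$ and $G_0$.

By degree, $G_0=0$ unless $m$ and $m'$ are both odd, and $F_0=0$ if both are even. An odd $m$ gives $F_0+\varepsilon G_0=0$, and an odd $m'$ gives $F_0-\varepsilon G_0=0$. In every case $F=G=0$. So the coefficient is non-zero modulo 3. ∎

### 6.2 A factorised linear functional

Let $m=2b$, and take variables $w_1,\dots,w_m$. On $E^{\otimes m}$ define
$$\begin{aligned}
\mathcal A(x)&=(\mathrm{id}\otimes\langle4|)\,R_m(\xi x/w_m)\cdots R_1(\xi x/w_1)\,(|4\rangle\otimes\mathrm{id})\\
&=(\langle1|\otimes\mathrm{id})\,R_1(w_1/x)\cdots R_m(w_m/x)\,(\mathrm{id}\otimes|1\rangle).
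\end{aligned}$$
These are the two operators in (4), with the ends of the inserted arc paired with $\langle1|$ and $\langle4|$.

The operators $\mathcal A(x)$ preserve the total spin of each colour. They commute with each other, by the Yang–Baxter equation and because $|44\rangle$ and $\langle44|$ are eigenvectors of $R$ with the same eigenvalue. Define subspaces
$$\begin{aligned}
L_j&=R_{j-1}(w_j/w_{j-1})\cdots R_1(w_j/w_1)\,\bigl(|4\rangle\otimes E^{\otimes(m-1)}\bigr),\\
L'_j&=R_j(w_{j+1}/w_j)\cdots R_{m-1}(w_m/w_j)\,\bigl(E^{\otimes(m-1)}\otimes|1\rangle\bigr).
\end{aligned}$$

**Lemma 5.** There is an integral covector $u_b(w)$ that reduces to $\langle2^b3^b|$, annihilates all $L_j$ and $L_j'$, and satisfies
$$u_b\,\mathcal A(x)=\prod_{j=1}^m\frac{(\xi x-w_j)(x-w_j)}{\xi x^2+w_j^2}\;u_b.\tag{11}$$

*Proof.* At $x=w_j/\xi$, the $j$th factor in the first formula for $\mathcal A$ is the identity. So the image of $\mathcal A(w_j/\xi)$ lies in $L_j$, and its reduction is the projection onto words with letter 4 in position $j$. That projection has rank $4^{m-1}=\dim L_j$, so the image is exactly $L_j$. In the same way, $\mathcal A(w_j)$ has image $L'_j$ and reduces to the projection onto words with letter 1 in position $j$.

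Let $A$ be one of these $2m$ operators. It has the same rank as its idempotent reduction $\bar A$. So its characteristic polynomial is $T^{\dim\ker A}h_A(T)$, where $h_A(0)$ is a unit. It follows that $h_A(A)A=0$, and that $h_A(A)/h_A(0)$ is integral with reduction $1-\bar A$. Set
$$u_b=\langle2^b3^b|\prod_Ah_A(A)/h_A(0).$$
The factors commute, so $u_b$ has the first two properties.

By (R2), $u_b\mathcal A(x)\prod_j(\xi x^2+w_j^2)$ is a polynomial of degree at most $2m$ in $x$. It vanishes at the $2m$ points $w_j$ and $w_j/\xi$. So it remains to prove $u_b\mathcal A(\infty)=u_b$.

In each colour, $B|{++}\rangle=\xi|{++}\rangle$ and $B|{+-}\rangle=\xi^{-1}|{-+}\rangle$. The travelling spin therefore cannot change from $+$ to $-$, and must equal $-$ throughout. So $\mathcal A(\infty)$ is diagonal, with a factor $\xi$ for each spin $-$ and $\xi^{-1}$ for each spin $+$. It fixes $u_b$, which has total spin zero. ∎

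For $N=2a+2b$, define
$$g_{a,b}=\bigl(\langle1^a|\otimes u_b\otimes\langle4^a|\bigr)\,\Psi_N(x_1,\dots,x_a,w_1,\dots,w_{2b},y_1,\dots,y_a).$$

**Proposition 6.** We have $g_{a,b}=\pm\,\Gamma\,K(x;y)\,g_{0,b}(w)$, where $\Gamma$ is the unit
$$\Gamma=\prod_{i<j}([x_i]-[x_j/\xi])([y_j]-[\xi y_i])\;\prod_{i,j}([x_i]-[w_j/\xi])([y_i]-[\xi w_j]).$$

*Proof.* Lemma 3 with $k=1$ applies to the $x_i$ and to the $y_i$. By (5), $g_{a,b}$ vanishes at $w_j=\xi x_a$ and at $y_1=\xi w_j$, because $u_b$ annihilates $L_j$ and $L_j'$. So $G_a=g_{a,b}/\Gamma$ is a polynomial, symmetric in the $[x_i]$ and in the $[y_i]$. Its degree in each is at most $(N-2)-(a-1)-2b=a-1$.

Set $x_a=x$ and $y_1=\xi x$, and apply (5) and (11). The factors involving the $w_j$ cancel against those of $\Gamma$, because
$$p(x,w)\,\frac{(\xi x-w)(x-w)}{\xi x^2+w^2}=([x]-[w/\xi])([\xi x]-[\xi w]).$$
What remains is a recursion of Izergin–Korepin type:
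$$G_a=\prod_{i<a}([x_i]-[\xi^2x])\prod_{j>1}([y_j]+[\xi^2x])\;G_{a-1}.$$
By (2) with $u=\xi^2x$, the polynomial $K$ satisfies the same recursion up to the sign $(-1)^{a-1}$. By symmetry the recursion fixes $G_a$ at $a$ values of $[y_1]$, which determines it. ∎

### 6.3 The lower bound

We do not need a formula for $g_{0,b}$. A symmetry modulo $\lambda$ bounds it.

**Proposition 7.** $v(\Psi_N)\ge\varepsilon\eta\,\gamma(N)$.

*Proof.* Put $D(a)=2\varepsilon\eta d_a$ and $F(b)=v(g_{0,b})$. By Lemma 4 and Proposition 6, $v(g_{a,b})=D(a)+F(b)$. The covector defining $g_{a,b}$ is integral, so
$$D(a)+F(b)\ge v(\Psi_{2a+2b}).\tag{12}$$

Call a word *minimal* if its entry in $\Psi_N$ has valuation $v(\Psi_N)$. Equality holds in (12) exactly when $1^a2^b3^b4^a$ is minimal. Since $R$ reduces to a transposition, the exchange equations show that every rearrangement of a minimal word is minimal.

For even $N$, reversing all green spins changes the sign of each green arc modulo $\lambda$. So minimality is also preserved by the substitution $1\leftrightarrow2$, $3\leftrightarrow4$, which exchanges $a$ and $b$. Hence in every even size, equality holds in (12) for some pair with $b\le a$.

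We claim that $F(c)\ge D(c)$ for all $c$. This is clear for $c=0$. Assume it below $c$. Choose an equality pair with $a+b=2c-1$ and $b\le a$, so that $b<c$. By (12), induction and convexity,
$$D(c-1)+F(c)\ \ge\ v(\Psi_{4c-2})=D(a)+F(b)\ \ge\ D(a)+D(b)\ \ge\ D(c-1)+D(c).$$
This proves the claim. For even $N$, the proposition now follows from an equality pair and (10).

For odd $N$, choose a minimal word $1^a2^b3^b4^{a-1}$. Then $v(\Psi_N)$ is the valuation of the coefficient of $[y_a]^{N-1}$ in $g_{a,b}$. By Proposition 6, this coefficient is a unit times $K(x_1,\dots,x_a;y_1,\dots,y_{a-1})\,g_{0,b}$. Its valuation is at least $\varepsilon\eta(d_a+d_{a-1}+2d_b)$, and (10) applies again. ∎

### 6.4 The bound is attained at the homogeneous point

Take $a=\lceil n/2\rceil$ and $b=\lfloor n/2\rfloor$ in (9). Then the $m_c$ differ by at most 1, and $m_1$ is the largest. Split the variables into four consecutive blocks of these sizes, and put
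$$\Theta(t)=\prod_{c=1}^4\mathrm{sch}_{m_c}(t^{(c)}),\qquad\deg\Theta=\gamma(N).$$

**Lemma 8.** Modulo $\lambda$, the entry of $\Psi_N(1+t)$ at the word $1^{m_1}2^{m_2}3^{m_3}4^{m_4}$ has lowest homogeneous part $\pm\Theta(t^\varepsilon)$.

*Proof.* Let $N$ be even and put $X_i=[z_i]$. Modulo $\lambda$, each $R$ is a transposition, and an arc in both colours is the symmetric tensor $\omega=|14\rangle+|41\rangle-|23\rangle-|32\rangle$. Iterating (6) gives
$$\Psi_N\equiv\prod_{i<j}(X_i+X_j)\sum_{\text{perfect matchings}}\ \prod_{\{i,j\}}\frac{\omega_{ij}}{X_i+X_j}\pmod\lambda.$$
For our word, the sum is up to sign a product of two permanents. One pairs blocks 1 and 4, and the other pairs blocks 2 and 3.

Comparing the same formula with Proposition 6 for $b=0$ gives
$$\prod_{i,j}([x_i]+[y_j])\;\operatorname{per}\Bigl(\frac1{[x_i]+[y_j]}\Bigr)\equiv\pm K(x;y)\pmod\lambda.$$
So our entry is congruent to $\pm K(z^{(1)};z^{(4)})K(z^{(2)};z^{(3)})$ times a product of factors $X_i+X_j$. Taking leading coefficients gives the same description for odd $N$. The factors $X_i+X_j$ are non-zero modulo $\lambda$ at $\mathbf 1$, so Lemma 4 finishes the proof. ∎

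Let $\Delta$ be the Vandermonde determinant in $t_1,\dots,t_N$, and let $\operatorname{Alt}$ denote antisymmetrisation.

**Lemma 9.** There is a monomial $t^\mu$ of degree $\binom N2-\gamma(N)$ such that the integer $\operatorname{Alt}(t^\mu\Theta)/\Delta$ is prime to 3.

*Proof.* Declare the monomials orthonormal, and let $f^\perp$ be the adjoint of multiplication by $f$. The integer in question is $\langle t^\mu\Theta,\Delta\rangle$, which is the coefficient of $t^\mu$ in $\Theta^\perp\Delta$. So we must show $\Theta^\perp\Delta\not\equiv0\pmod3$.

Let $a_I$ be the alternant with exponent set $I$. By Laplace expansion,
$$\Theta^\perp\Delta=\sum\pm\prod_{c=1}^4\mathrm{sch}_{m_c}^\perp a_{I_c}(t^{(c)}),$$
summed over ordered partitions of $\{0,\dots,N-1\}$ with $|I_c|=m_c$.

Call $I=\{i_0<i_1<\cdots\}$ *admissible* if $i_j\ge k_j$ for all $j$. By the definition of skew Schur polynomials, $\mathrm{sch}_m^\perp a_I$ vanishes unless $I$ is admissible. For admissible $I$ it is a Vandermonde determinant times a skew Schur polynomial in $m$ variables with at most $m$ rows. This is non-zero modulo 3, since its lexicographically leading coefficient is $\pm1$.

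Take $I_1=\{k_0,\dots,k_{m_1-1}\}$, which fits because $N\ge4m_1-3$. Distribute the remaining integers, in increasing order, to $I_2$, then $I_3$, then $I_4$. Counting from $j=0$, the $j$th remaining integer is $j+\min(2j+2,m_1)$. This is at least $k_j$ for $j<m_1$, so all four sets are admissible.

No other admissible partition gives the same degrees in the four blocks. Indeed, $I_1$ is the unique admissible set of least sum, $I_2$ is the unique subset of least sum among the remaining integers, and so on. So this term cannot cancel. ∎

**Proof of Theorem B.** Put $d=\varepsilon\gamma(N)$. Letting $\eta\to1$ in Proposition 7 shows that $\lambda^{-d}\Psi_N(1+\lambda t)$ has entries in $\mathcal O[[t]]$. Let $\psi(t)$ be its reduction modulo $\lambda$. We must prove $\psi(0)\ne0$.

Since $\Psi_N(1+t)$ has coefficients in $\mathcal O$, the entries of $\psi$ are polynomials of degree at most $d$. By Lemma 8, one entry $\psi_*$ has degree-$d$ part $\pm\Theta(t^\varepsilon)$.

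Let $\mathcal I\subset\mathbb F_3[[t]]$ be the ideal generated by the entries of $\psi$. Put $\delta=t_{i+1}-t_i$. For $z=1+\lambda t$,
$$r_2(z_{i+1}/z_i)=\frac{-\xi\delta}{\delta+(1-\xi)z_i}.$$
The denominator is invertible in $\mathcal O[[t]]$, as is that of $r_0$. By (1), $R_i-1$ is $\delta$ times a matrix over $\mathcal O[[t]]$.

The exchange equation now shows that the divided difference $\partial_i=(1-s_i)/\delta$ sends every entry of $\psi$ into $\mathcal I$. By the Leibniz rule, $\partial_i\mathcal I\subset\mathcal I$. In case (C), inversion symmetry makes $\psi$ even in $t_N$. So $\mathcal I$ is also stable under $f\mapsto(f-f|_{t_N\to-t_N})/t_N$.

Thus $\mathcal I$ is stable under the divided differences of the Weyl group $W$ of type $A_{N-1}$ in case (D), and of type $B_N$ in case (C). Their product along a reduced word for the longest element is, up to sign, $\sum_{w\in W}\operatorname{sgn}(w)\,w$ divided by the product of the positive roots [3].

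Take $\mu$ from Lemma 9. Apply this operator to $t^\mu\psi_*$ in case (D), and to $t_1\cdots t_N\,t^{2\mu}\psi_*$ in case (C). It kills the lower-degree parts of $\psi_*$, for degree reasons. The result is the constant
$$\pm\,\varepsilon^N\operatorname{Alt}(t^\mu\Theta)/\Delta,$$
which is non-zero in $\mathbb F_3$. So $\mathcal I$ is the unit ideal, and $\psi(0)\ne0$.

Together with Section 5, this shows that the gcd is $3^{d/2}$ in cases (D) and (C), and 1 in case (P). The formulas for $\Sigma(N)$ follow from (3) and
$$\binom n2-\frac{\gamma(2n)}2=\sum_{i=0}^{n-1}\bigl(i-\lfloor i/4\rfloor\bigr)=\Bigl\lfloor\frac{3n^2}8\Bigr\rfloor.$$
The last equality holds for $n\le4$, and both sides increase by $3n+6$ when $n$ is replaced by $n+4$. ∎

**Comparison with the data.** Theorem B gives $\theta_n=0,1,3,6,9,13,18,24,\dots$, which reproduces every value computed in [1]. The fitted formula gives 23 at $n=8$. For $n\ge9$ it stays too small, because
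$$\frac{3n^2}8-\frac{(n-1)(n+2)}3=\frac{(n-4)^2}{24}>1.$$
The first failure can be checked separately. In case (D) with $N=16$, the fitted exponent would require every entry of $\Psi_{16}(\mathbf 1)$ to be divisible by $3^5$. But one of Cantini's maximally nested entries equals $90^2=3^4\cdot100$.
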